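\documentclass[british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\overline{\mathcal K}}
\newcommand{\mb}{\overline{\mathcal M^{\mathbb R}}}
\newcommand{\dr}{D^{\mathbb R}}
\newcommand{\tb}{\overline{\mathcal T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Pinching Klein surfaces into discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

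\begin{document}

\begin{abstract}
Braun proved that two modular operads of nodal Klein surfaces are homotopy equivalent to their suboperads of surfaces made of discs, and deduced graph decompositions of the moduli spaces. We give a short proof by writing down the homotopy. A formula in the distances between boundary geodesics selects disjoint weighted arcs on every surface, and the arcs of full weight cut the surface into discs. Grafting along the selected arcs deforms each operad into its suboperad in one step, through maps of modular operads.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ribbon graphs describe the homotopy type of the moduli spaces of punctured or bordered Riemann surfaces, as in the work of Harer \cite{harer} and Penner \cite{penner}. Costello \cite{costello1,costello2} found a form of this description which respects gluing. Once boundary nodes are allowed, the moduli space is equivalent to the locus of surfaces whose components are all discs.

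Braun \cite{braun} extended this to Klein surfaces, which need not be orientable. Here there are two kinds of boundary node and so two modular operads. The first, $\kb$, governs open Klein topological conformal field theories. The second, $\mb$, consists of real algebraic curves whose nodes have two real branches. Braun's main theorem is that these operads are homotopy equivalent to the suboperads $D$ and $\dr$ of surfaces made of discs.

The proof in \cite{braun} follows \cite{costello2} and has several stages. The boundary of a surface without marked points is flowed inwards until the first nodes appear. Marked points are then added by showing that the forgetful maps are fibrations, with separate treatment of the annulus and the M\"obius strip. This reaches only the boundary of the moduli space, and an induction on dimension, using a simplicial resolution of that boundary, completes the argument. Giansiracusa \cite{giansiracusa} gave a different proof of the result for $\kb$, formulated in terms of derived modular envelopes. It rests on the contractibility of the arc complex.

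We will instead create all the nodes at once. Write $c(L,M)$ for the hyperbolic cosine of the distance between two boundary geodesics in the universal cover of a surface, and consider
\[
\inf_{N\neq L,M}\bigl(c(L,N)+c(N,M)-c(L,M)\bigr).
\]
The common perpendiculars of the pairs $L,M$ for which this number exceeds $-1$ are disjoint. Those for which it is at least $1$ already cut the surface into discs. Each statement takes a few lines to prove, and the gap between $-1$ and $1$ leaves room to switch the pinching on continuously. No fibration, induction on moduli spaces or arc complex is needed, and both operads and all topological types are treated together. Our geometric inputs are Fenchel--Nielsen coordinates, the collar lemma and the usual quasiconformal criterion for convergence of stable curves.

Several ideas are borrowed. Choosing arcs by means of the distance to the boundary goes back to Bowditch and Epstein \cite{bowditchepstein} and also underlies Costello's flow. The two statements above are hyperbolic counterparts of facts about finite sets in the Euclidean plane: the Gabriel graph \cite{gabrielsokal} has no crossings and contains a minimal spanning tree (see Matula and Sokal \cite{matulasokal}, and Toussaint \cite{toussaint} for the related relative neighbourhood graph). Biringer, Lazarovich and Leitner \cite{bll} used grafting to pinch short curves without reference to a marking, and proved a general continuity theorem for it. What we add is the choice of weights which turns these ideas into a global homotopy.

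\subsection*{Outline and main results}
The first section fixes definitions and coordinates. The second constructs the weighted arcs. In the third we graft along them and obtain the following.

\begin{theorem*}
Let $(\mathcal O,\mathcal D)$ be $(\kb,D)$ or $(\mb,\dr)$. There is a homotopy $G_t\colon\mathcal O\to\mathcal O$, $0\leq t\leq1$, through maps of extended topological modular operads, such that
\[
G_0=\mathrm{id},\qquad G_1(\mathcal O)\subset\mathcal D,\qquad G_t(\mathcal D)\subset\mathcal D.
\]
In particular $\mathcal D\hookrightarrow\mathcal O$ is a homotopy equivalence.
\end{theorem*}

This holds for the moduli orbispaces and hence for their coarse spaces. It contains Braun's theorem, and shows in addition that the homotopy inverse and the homotopies can be chosen to respect gluing. We end by deducing the version for dg operads.

\section{Preliminaries on Klein surfaces}
We recall the moduli spaces of \cite{braun} and some standard hyperbolic geometry. For Klein surfaces and their complex doubles see Alling and Greenleaf \cite{allinggreenleaf}.

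\subsection{Nodal surfaces and their operads}
A point of $\mb$ is given by finitely many compact connected Klein surfaces with non-empty boundary, its \emph{components}, together with finitely many \emph{special points} on their boundaries. Some special points are joined in pairs to form nodes, so that the result is connected. The rest are the marked points, and these are labelled. We require stability: the complex double of each component, punctured at the special points, has negative Euler characteristic. Doubling identifies such surfaces with the admissible symmetric Riemann surfaces of \cite{braun}.\footnote{As is implicit in \cite{braun}, curves with no real points are excluded. They would form separate connected components of $\mb$ not meeting $\dr$.}

A point of $\kb$ carries in addition \emph{orientation data}. These are a local orientation at each marked point and, at each node, a matching of the two local orientations of one branch with those of the other. The matching is the same thing as a dianalytic structure at the node.

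Both collections are modular operads under joining marked points to form nodes, graded by the genus of the double. The surfaces all of whose components are discs form the suboperads $D\subset\kb$ and $\dr\subset\mb$. The extended operads have formal unstable terms, which are the same for the operad and its suboperad. For $\kb$ they are generated by an involution $a\in\kb((0,2))=\mathbb Z_2$, which reverses the orientation of a marked point. For $\mb$ one sets $a=1$.

\subsection{Hexagon coordinates}\label{sec:coordinates}
Each component, with its special points removed, inherits from its double a complete hyperbolic metric with geodesic boundary. A special point becomes a spike between two asymptotic boundary rays. By an \emph{arc} on such a surface we mean a geodesic segment in a component meeting the boundary orthogonally at both ends.

Fix a compact connected topological surface $S$ of stable type, with non-empty boundary and with oriented marked points on the boundary. A \emph{marking} of $X\in\kb$ is an isotopy class of maps $S\to X$ which collapse some disjoint arcs to the nodes, are homeomorphisms elsewhere, and respect the labels and orientation data. Write $\tb(S)$ for the space of marked surfaces.

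A \emph{hexagon decomposition} $\Delta$ is a system of disjoint arcs in $S$ whose doubles form a pants decomposition of the punctured double. It cuts $S$ into hexagons, a marked point counting as a side of length zero. The nodes of $X$ together with any disjoint embedded arcs on $X$ extend to such a decomposition.

Let $U_\Delta\subset\tb(S)$ be the open set of surfaces whose nodes come from arcs of $\Delta$. A right-angled hexagon is determined by three alternate side lengths, which can be any numbers in $[0,\infty)$, with zero meaning a spike. The lengths $\ell_\alpha$ of the arcs therefore give coordinates
\[
U_\Delta\cong[0,\infty)^\Delta.
\]
Up to a factor of $2$ these are the Fenchel--Nielsen coordinates of the double, whose twists are fixed by the symmetry and the marking.

The orbifold structures are defined by these coordinates (see \cite{liu} and \cite[Section 4]{braun}). The orbifold with corners $\kb$ is the disjoint union of the quotients of the spaces $\tb(S)$ by their mapping class groups. The orbifold $\mb$ has charts $\mathbb R^\Delta$, where a negative coordinate means that the hexagons are glued with a half twist. Each closed orthant is a set $U_\Delta$ for some $S$, and on orthants the transition maps come from changing the decomposition and the marking.

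We will apply two standard results to doubles.

\begin{proposition}[Collar lemma {\cite[Theorem 4.4.6]{buser}}]\label{prop:collar}
On a complete orientable hyperbolic surface of finite area, disjoint simple closed geodesics of lengths $2\ell_i$ have disjoint embedded collars extending a distance $\arsinh(1/\sinh\ell_i)$ to each side.
\end{proposition}

\begin{proposition}[{See Mondello \cite[Theorem 6.1]{mondello}}]\label{prop:convergence}
Let $Y_k$ and $Y$ be stable pointed complex curves marked by the same surface. Suppose that each compact subset of $Y$ avoiding the nodes and marked points has, for large $k$, quasiconformal embeddings in $Y_k$ which are compatible with the markings and whose dilatations tend to $1$. Then $Y_k\to Y$ in the augmented Teichm\"uller space. In particular, lengths converge for the curves of any pants decomposition containing the curves collapsed in $Y$.
\end{proposition}

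\subsection{Walls}
A \emph{wall} is a connected component of the preimage of $\partial S\setminus\{\text{marked points}\}$ in the universal cover $\widetilde S$. Given $X\in\tb(S)$, the lifts of the collapsed arcs cut $\widetilde S$ into a tree of \emph{sheets}. Each sheet is the universal cover of a component of $X$. Its hyperbolic metric makes it a convex region of $\mathbb H^2$ bounded by disjoint complete geodesics, one for each wall which meets it.

For distinct walls meeting a common sheet put
\[
c_X(L,M)=\cosh\dist(L,M),
\]
and for other pairs put $c_X(L,M)=\infty$. Two walls share more than one sheet only if they pass through the ends of a collapsed arc, and then their distance is zero in each. We omit $X$ from the notation when it is fixed.

\begin{lemma}\label{lem:distance}
The function $X\mapsto c_X(L,M)\in[1,\infty]$ is continuous, and equals $1$ only when $L$ and $M$ meet at a special point. Given $R<\infty$ and a compact set $B\subset U_\Delta$, only finitely many $\pi_1(S)$--orbits of pairs satisfy $c_X(L,M)\leq R$ for some $X\in B$.
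\end{lemma}

\begin{proof}
We work in $U_\Delta$ and use the tree of lifted hexagons. If $L$ and $M$ meet a common hexagon, their distance is the length of the side joining them, which is a coordinate or zero.

Otherwise take the shortest chain of hexagons from $L$ to $M$, and let $\ell_1,\ldots,\ell_m$ be the lengths of the arcs it crosses. None of these arcs ends on $L$ or $M$, so each separates $L$ from $M$. If some $\ell_i$ is zero then $c_X(L,M)=\infty$. Where all are positive, laying out the chain in $\mathbb H^2$ shows that the distance is continuous. A path from $L$ to $M$ crosses the collar of each arc, so
\[
\dist(L,M)\geq\sum_{i=1}^m2\arsinh(1/\sinh\ell_i)>0
\]
by Proposition~\ref{prop:collar}. This gives continuity where some $\ell_i$ vanishes. It also bounds $m$ in terms of $B$ and $R$, and there are finitely many orbits of chains of bounded length.
\end{proof}

\section{A canonical system of arcs}
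We now choose the arcs to be pinched.

\begin{definition}
The \emph{slack} of a pair of walls with $c(L,M)<\infty$ is
\[
\delta(L,M)=\min\Bigl\{1,\ \inf_{N\neq L,M}\bigl(c(L,N)+c(N,M)-c(L,M)\bigr)\Bigr\}.
\]
The slack $\delta_X(\alpha)$ of an arc or node $\alpha$ of $X$ is that of the two walls at the ends of a lift of $\alpha$.
\end{definition}

Since $c\geq1$, a wall $N$ can contribute a value less than $1$ only if
\begin{equation}\label{eq:closer}
c(L,N)<c(L,M)\quad\text{and}\quad c(N,M)<c(L,M).
\end{equation}
In particular nodes have slack $1$. Three subtrees of a tree which meet pairwise have a common vertex, so \eqref{eq:closer} also forces $L$, $M$ and $N$ to meet a single sheet. Hence \emph{the slack of an arc depends only on the component containing it}, together with that component's set of special points.

\begin{lemma}\label{lem:disjoint}
The arcs of slack greater than $-1$ are embedded and pairwise disjoint.
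\end{lemma}

\begin{proof}
Place a sheet in the hyperboloid model of $\mathbb H^2$, with the form of signature $(+,-,-)$. Each wall $L$ has a normal vector $v_L$ such that $\langle x,v_L\rangle=\sinh\dist(x,L)$ for $x$ in the sheet. These vectors satisfy
\[
\langle v_L,v_L\rangle=-1,\qquad\langle v_L,v_M\rangle=c(L,M).
\]
If $L$ and $M$ are at distance $2r>0$, we may take $v_L,v_M=(\sinh r,\mp\cosh r,0)$. A point $x=(\cosh\tau,\sinh\tau,0)$ of their common perpendicular is then $pv_L+qv_M$ with $p,q>0$. Suppose that $\delta(L,M)>-1$ and, by symmetry, that $p\geq q$. For every other wall $N$ of the sheet,
\[
\langle x,v_L\rangle\leq q\bigl(c(L,M)-1\bigr)<q\bigl(c(L,N)+c(N,M)\bigr)\leq\langle x,v_N\rangle.
\]
So the distance from $x$ to the walls is attained, and only by $L$ or $M$.

Now let $x$ lie on two perpendiculars of slack greater than $-1$. A wall nearest to $x$ is at one end of both. Both are therefore the intersection of the sheet with the line through $x$ orthogonal to that wall, and they coincide. Finally, a deck transformation preserving a perpendicular fixes its midpoint and so is trivial. Hence the projections are embedded and disjoint.
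\end{proof}

\begin{lemma}\label{lem:fill}
The arcs of slack $1$ cut every component into discs.
\end{lemma}

\begin{proof}
Let $C$ be a component, with its special points included, and let $Z$ be the union of $\partial C$ and the arcs of slack $1$. We claim that the preimage $\widetilde Z$ of $Z$ in the universal cover of $C$ is connected.

If not, Lemma~\ref{lem:distance} lets us choose walls $L$ and $M$ in different connected components of $\widetilde Z$ with $c(L,M)$ minimal. They are joined neither at a special point nor by an arc of slack $1$, so $\delta(L,M)<1$. Some wall $N$ therefore satisfies \eqref{eq:closer}. By minimality $N$ is connected in $\widetilde Z$ to both $L$ and $M$, which is a contradiction.

Thus $Z$ is connected and $\pi_1(Z)\to\pi_1(C)$ is onto, so $H_1(C,Z;\mathbb Z_2)=0$. By excision and Lefschetz duality, each piece $P$ of the cut surface has $H^1(P;\mathbb Z_2)\cong H_1(P,\partial P;\mathbb Z_2)=0$. Since $P$ has boundary it is a disc.
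\end{proof}

By Lemma~\ref{lem:disjoint}, every surface $X$ has a hexagon decomposition containing its nodes and all its arcs of slack greater than $-1$. We call such a decomposition \emph{adapted} to $X$.

\begin{lemma}\label{lem:local}
Let $\Delta$ be adapted to $X$. On some neighbourhood of $X$ in $U_\Delta$, the slacks of the arcs of $\Delta$ are continuous and every arc of positive slack belongs to $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $c_X(L,M)<\infty$. Then $c(L,M)$ is bounded on a compact neighbourhood of $X$. Pairs of walls in the same orbit define the same function $c$, so by \eqref{eq:closer} and Lemma~\ref{lem:distance} the slack $\delta(L,M)$ is there a minimum of finitely many continuous functions. It is therefore continuous.

Let $F\subset\Delta$ consist of the nodes of $X$ and its arcs of slack $1$. On nearby surfaces the members of $F$ still have positive slack, so by Lemma~\ref{lem:disjoint} no arc of positive slack crosses them. By Lemma~\ref{lem:fill} the system $F$ cuts $S$ into polygons. The only candidates outside $F$ are thus the finitely many diagonals of these polygons, all of which have finite length on $X$. A diagonal not in $\Delta$ has slack at most $-1$ on $X$, and hence negative slack nearby.
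\end{proof}

\begin{example}\label{ex:square}
A disc with four special points is an ideal quadrilateral. It has two arcs, which cross. Their lengths satisfy $(\cosh\ell-1)(\cosh\ell'-1)=4$ and their slacks are $2-\cosh\ell$ and $2-\cosh\ell'$. Both slacks equal $-1$ when $\ell=\ell'$, so the bound in Lemma~\ref{lem:disjoint} is sharp.
\end{example}

\section{Grafting and the main theorem}
It remains to pinch each arc by an amount determined by its slack.

\subsection{Grafting along arcs}
Suppose we are given disjoint embedded arcs $\alpha$ on $X$ with weights $w_\alpha\in[0,1]$. Put $s_\alpha=w_\alpha/(1-w_\alpha)\in[0,\infty]$ and define the \emph{grafted surface} $\gr(X,w)$ by cutting along each $\alpha$ and proceeding as follows.
\begin{itemize}
\item If $w_\alpha<1$, insert the Euclidean rectangle $\alpha\times[0,s_\alpha]$.
\item If $w_\alpha=1$, attach a strip $\alpha\times[0,\infty)$ to each side of the cut. The two ends at infinity are conformally boundary punctures. Fill them in and join them to form a node. In the case of $\kb$, match the local orientations by orienting a neighbourhood of $\alpha$ in $X$.
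\end{itemize}
The resulting metric, partly hyperbolic and partly flat, defines a dianalytic structure. The surface is stable, because on the double we have pinched disjoint simple closed geodesics. A marking of $X$ induces one of $\gr(X,w)$, and arcs of weight $0$ have no effect. A weight assigned to an existing node is ignored.

The next lemma is a version of the known continuity of grafting (compare \cite{bll,mondello}).

\begin{lemma}\label{lem:graft}
The map $\gr\colon U_\Delta\times[0,1]^\Delta\to U_\Delta$ is continuous.
\end{lemma}

\begin{proof}
Let $(X_k,w_k)\to(X,w)$ and let $Q\subset\gr(X,w)$ be a compact set avoiding the special points. It suffices to embed $Q$ in $\gr(X_k,w_k)$, compatibly with the markings and with bi-Lipschitz constants tending to $1$ in the grafted metrics. Indeed such embeddings lift to the doubles, and Proposition~\ref{prop:convergence} then shows that the coordinates converge.

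The hexagons of $X_k$ converge to those of $X$. Outside any fixed neighbourhood of the spikes there are therefore maps $f_k$ from the hexagons of $X$ to those of $X_k$ which preserve sides, are linear on the arcs and have bi-Lipschitz constants tending to $1$. (Explicit maps are given in \cite[Section 4]{mondello}.) Since $Q$ avoids the nodes of $X$, we need only extend $f_k$ across each arc $\alpha$ of positive length. Write $s_k\to s$ for the lengths inserted along $\alpha$.

If $s=\infty$, then $Q$ meets the two strips in bounded sets. For large $k$ the product of $f_k|_\alpha$ with the identity embeds these disjointly in the flat part inserted in $X_k$.

If $s<\infty$, the rectangle together with a small fixed collar of $\alpha$ is $\alpha\times[-\epsilon,s+\epsilon]$, with metric
\[
\cosh^2\bigl(\dist(x,[0,s])\bigr)\,dy^2+dx^2,
\]
where $y$ is length along $\alpha$. First change $s$ to $s_k$ by stretching $[-\epsilon,s+\epsilon]$ linearly onto $[-\epsilon,s_k+\epsilon]$. Then apply $f_k$ on the hexagons and $f_k|_\alpha\times\mathrm{id}$ on the rectangle.

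In both cases the bi-Lipschitz constants tend to $1$. Up to isotopy the maps respect the hexagon decomposition, and hence the markings.
\end{proof}

\subsection{The homotopy}
For a surface $X$ and $0\leq t\leq1$, graft along all the arcs of positive slack and set
\begin{equation}\label{eq:homotopy}
G_t(X)=\gr\bigl(X,\ t\max\{0,\delta_X\}\bigr).
\end{equation}
This is defined by Lemma~\ref{lem:disjoint}. On the unstable terms let $G_t$ be the identity.

\begin{theorem}\label{thm:main}
Let $(\mathcal O,\mathcal D)$ be $(\kb,D)$ or $(\mb,\dr)$. Then \eqref{eq:homotopy} is a homotopy through maps of extended topological modular operads, with $G_0=\mathrm{id}$, $G_1(\mathcal O)\subset\mathcal D$ and $G_t(\mathcal D)\subset\mathcal D$. Hence $G_1\colon\mathcal O\to\mathcal D$ is a homotopy inverse to the inclusion.
\end{theorem}

\begin{proof}
Let $\Delta$ be adapted to $X$. By Lemma~\ref{lem:local}, near $X$ the weights in \eqref{eq:homotopy} are supported on $\Delta$ and vary continuously. By Lemma~\ref{lem:graft}, $G$ is then continuous on $V\times[0,1]$ for a neighbourhood $V$ of $X$ in $U_\Delta$, with values in $U_\Delta$. For $\mb$ this applies to each closed orthant of $\mathbb R^\Delta$ containing $X$. The resulting maps agree on common faces, because nodes remain nodes and the orientation data there play no part. The definition of $G_t$ involves neither $\Delta$ nor the marking, so it commutes with the transition maps. Thus $G$ is a homotopy of orbispaces in both cases.

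The construction is carried out on each component separately, and it does not distinguish a marked point from a branch of a node. It therefore commutes with relabelling, with reversing the orientation of a marked point, and with joining two marked points. So each $G_t$ is a map of extended modular operads.

At $t=0$ all weights vanish. At $t=1$ the arcs of slack $1$ become nodes, so $G_1(X)\in\mathcal D$ by Lemma~\ref{lem:fill}. Grafting a disc produces only discs, so $G_t(\mathcal D)\subset\mathcal D$. The homotopies $G_t$ and $G_t|_{\mathcal D}$ now join the identities of $\mathcal O$ and $\mathcal D$ to the two composites of $G_1$ with the inclusion.
\end{proof}

\begin{remark}
The homotopy does not fix $\mathcal D$ pointwise, as Example~\ref{ex:square} shows. Grafting preserves an orientation of the surface, so the same formula proves Costello's theorem \cite{costello2} for Riemann surfaces with all marked points on the boundary.
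\end{remark}

\subsection{The associated dg operads}
We finally deduce the chain level form of Braun's theorem. All coefficients are rational.

The stable nodal discs with $k$ marked points in a given cyclic order form a closed ball of dimension $k-3$, the associahedron, whose interior consists of the smooth discs \cite{fukayaoh}. Fixing the homeomorphism type of a nodal surface therefore divides $D$ and $\dr$ into orbi-cells, each a product of open associahedra modulo a finite group. Joining marked points takes products of cells to cells, so the cellular chains $C_*(D)$ and $C_*(\dr)$ are extended dg modular operads. We write $S_*$ for singular chains.

\begin{corollary}
As extended dg modular operads, $C_*(D)$ is quasi-isomorphic to $S_*(\kb)$, and $C_*(D)/(a=1)$ is quasi-isomorphic to $S_*(\mb)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} the map $S_*(\mathcal D)\to S_*(\mathcal O)$ is a quasi-isomorphism. Writing $\mathcal D^j$ for the $j$--skeleton, the spaces
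\[
\{z\in S_j(\mathcal D^j):\partial z\in S_{j-1}(\mathcal D^{j-1})\}
\]
form a dg suboperad of $S_*(\mathcal D)$. Its homology in degree $j$ is the image of $H_j(\mathcal D^j)$ in $H_j(\mathcal D^{j+1})$. By the usual computation of cellular homology it maps quasi-isomorphically to both $S_*(\mathcal D)$ and $C_*(\mathcal D)$.

It remains to identify $C_*(\dr)$. A cell of $D$ is a cell of $\dr$ together with a choice of orientation data, up to isomorphism. Changing this choice at a marked point or node amounts to inserting $a$ there. Setting $a=1$ therefore forgets exactly this choice, and $C_*(D)/(a=1)\cong C_*(\dr)$.
\end{proof}

\end{document}
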